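\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Rexp}{\mathbb{R}_{\exp}}
\newcommand{\f}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Definability of Lie groups in a given $o$-minimal structure\\ and up to elementary equivalence}
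\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conversano, Onshuus and Post, completing work of Onshuus and Post, determined which Lie groups are Lie isomorphic to a group definable in \emph{some} $o$-minimal expansion of the real field. We solve this problem for \emph{each} such expansion $\cR$. A Lie group $G$ with solvable radical $R$ has an $\cR$-definable copy if and only if $G$ and $Z(G^0)$ have finitely many components, the closure of $[R,R]$ is torsion-free, and $\Ad(G)$ is $\cR$-definable. This characterizes in particular the Lie groups that carry a Nash group structure. We show that there is a least structure in which such a group has a definable copy, and we compute it from the Lie algebra.

We then forget the topology. Among Lie groups with finitely many components, we characterize those that are elementarily equivalent to a group definable in an arbitrary $o$-minimal structure. All of them are abstractly isomorphic to groups definable in $\Rexp$, although not all of them are Lie isomorphic to one.
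\end{abstract}

\section{Introduction}

Let us fix the terminology. Lie groups are real and second countable. Definability allows parameters, and two structures on $\RR$ with the same definable sets are identified. We write $\Rexp$ for the real exponential field, $\RR_{an}$ for the real field with restricted analytic functions, and, for a subfield $E\subseteq\RR$, $\RR^E$ for the real field with the power functions $x\mapsto x^a$ ($x>0$, $a\in E$). The letter $\cR$ denotes an $o$-minimal expansion of the real field (see \cite{vdD}).

Every $\cR$-definable group is a Lie group \cite{Pi}. An \emph{$\cR$-definable copy} of a Lie group $G$ is an $\cR$-definable group that is Lie isomorphic to $G$. Conversano, Onshuus and Starchenko \cite{COS} showed that a connected solvable Lie group has a definable copy in some $\cR$ exactly when it is \emph{triangular by compact}, that is, when it has a closed, connected, torsion-free, supersolvable normal subgroup with compact quotient. Onshuus and Post \cite{OP} showed that this condition on the solvable radical suffices for connected linear groups, and more generally for connected groups whose Levi subgroups have finite center. The remaining cases were settled by Conversano, Onshuus and Post; see \cite{CO} for a recent account of the subject.

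\begin{fact}[\cite{COP}, Theorems 3.3 and 4.1]\label{cop}
A Lie group $G$ has a definable copy in some $o$-minimal expansion of the real field if and only if $G$ and $Z(G^0)$ have finitely many connected components and the solvable radical of $G$ is triangular by compact. In that case it has a copy in $\Rexp$.
\end{fact}

Two questions remain. The first is what happens in a given structure that does not define the exponential, for instance in the real field, where definable groups are the same as Nash groups. Nash groups are locally isomorphic to algebraic groups \cite{HP}, and semialgebraic copies are known to exist for the groups of Fact~\ref{cop} that are nilpotent \cite{Con} or central extensions of connected semisimple groups \cite{COP}. We know of no general criterion. The second question is which Lie groups are $o$-minimal groups when only the group law, or only its first order theory, is taken into account.

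\medskip

Sections \ref{sec:models} to \ref{sec:covers} answer the first question, with no hypothesis on the group or on the structure.

\begin{restatable}{theorem}{mainthm}\label{main}
Let $\cR$ be an $o$-minimal expansion of the real field and let $G$ be a Lie group with solvable radical $R$. Then $G$ has an $\cR$-definable copy if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ and $Z(G^0)$ have finitely many connected components,
\item the closure of $[R,R]$ is torsion-free, and
\item the matrix group $\Ad(G)\subseteq GL(\f g)$ is $\cR$-definable.
\end{enumerate}
If these conditions hold and $G$ is linear, the copy can be taken to be a matrix group.
\end{restatable}

None of the conditions is redundant. The universal cover of $SL_2(\RR)$ fails only (a). The quotient of the Heisenberg group by an infinite discrete central subgroup fails only (b). The group $\CC\rtimes\RR$, with $t$ acting as $e^{(1+i)t}$, fails only (c).

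A connected Lie subgroup of $GL_n(\RR)$ is semialgebraic exactly when its Lie algebra is algebraic, so for the real field we obtain the following.

\begin{corollary}
A Lie group $G$ is Lie isomorphic to a Nash group if and only if it satisfies \textup{(a)} and \textup{(b)} and $\ad\f g$ is an algebraic subalgebra of $\f{gl}(\f g)$.
\end{corollary}

The dependence on $\cR$ can be made explicit. The \emph{weights} of a solvable Lie algebra $\f r$ are the linear maps $\f r\to\CC$ that appear on the diagonal when its adjoint representation is triangularized over $\CC$. The algebra is \emph{supersolvable} if they are all real-valued. Let $\f t$ be supersolvable, with nilradical $\f n$. We call $\f t$ \emph{splittable} if $\f t=\f n\oplus\f a$ for an abelian subalgebra $\f a$ with $\ad\f a$ diagonalizable. We let $E(\f t)\subseteq\RR$ be the smallest field over which the space of linear relations among the weights of $\f t$ is defined.

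Now let $G$ be a Lie group and $\f r$ the radical of its Lie algebra. The elements of $\f r$ on which all weights of $\f r$ are real form a supersolvable ideal $\f r_s\supseteq[\f r,\f r]$, stable under all automorphisms of $\f g$. Put
\[
\cR_G=\begin{cases}\RR^{E(\f r_s)}&\text{if $\f r_s$ is splittable,}\\ \Rexp&\text{otherwise.}\end{cases}
\]

\begin{restatable}{theorem}{leastthm}\label{least}
Let $G$ be a Lie group such that $G$ and $Z(G^0)$ have finitely many connected components and the solvable radical of $G$ is triangular by compact. Then $G$ has an $\cR$-definable copy if and only if $\cR$ expands $\cR_G$.
\end{restatable}

So the class of Lie groups with an $\cR$-definable copy depends only on whether $\cR$ defines the exponential and on which power functions it defines. For example, $\RR_{an}$ gives the same class as the real field. The group $\RR^{k+1}\rtimes\RR$, with $t$ acting as $\diag(e^t,e^{a_1t},\dots,e^{a_kt})$, has $\cR_G=\RR^{\QQ(a_1,\dots,a_k)}$. The group $\RR^2\rtimes\RR$, with $t$ acting as $e^t\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, has $\cR_G=\Rexp$.

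\medskip

Section \ref{sec:abstract} answers the second question. Here the $o$-minimal structure is arbitrary: it is densely ordered, but it need not live on $\RR$ or expand a field.

\begin{restatable}{theorem}{elemthm}\label{elem}
Let $G$ be a Lie group with finitely many connected components and solvable radical $R$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(G,\cdot)$ is elementarily equivalent to a group definable in some $o$-minimal structure.
\item $G$ is isomorphic, as an abstract group, to a group definable in $\Rexp$.
\item $Z(G^0)$ has finitely many connected components, $[R,R]$ is torsion-free, and $\Ad(G)$ is definable in $\Rexp$.
\end{enumerate}
\end{restatable}

The only difference from Theorem~\ref{main} for $\Rexp$ is that $[R,R]$ replaces its closure. This does enlarge the class. Let $H$ be the Heisenberg group, let $z\ne1$ be central in $H$, and let $\zeta\in S^1$ have infinite order. The commutator subgroup of $G=(H\times S^1)/\langle(z,\zeta)\rangle$ is a dense line in the two-dimensional torus $Z(G)$. Thus $G$ satisfies (iii), but has no definable copy in any $\cR$.

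For the first order theory of compact and of simple groups see \cite{HPP,PPS2}. At the other extreme, Conversano and Mamino \cite{CM} found a connected nilpotent Lie group that interprets $(\RR,+,\cdot,\ZZ)$.

As in \cite{OP,COP}, we build definable copies from a Levi decomposition. Those papers use the exponential to construct the radical, so we need a different model of it, and from Fact~\ref{cop} we use only the necessity of its conditions. Other borrowed ideas are credited where they appear.

\section{Linear models of supersolvable groups}\label{sec:models}

In this section we realize a simply connected supersolvable group as a matrix group. We do so in the smallest possible structure, and compatibly with a given completely reducible group of automorphisms. We need the following known results.

\begin{fact}[Mostow \cite{Mo}]\label{mostow}
A completely reducible group of automorphisms of a real Lie algebra stabilizes some Levi subalgebra. A real algebraic matrix group is a semidirect product $U\rtimes M$, where $U$ is its unipotent radical and $M$ is a completely reducible algebraic subgroup. One can choose $M$ to contain any given completely reducible subgroup.
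\end{fact}

\begin{fact}[see \cite{PPS2,OP}]\label{semialg}
Compact subgroups and connected semisimple Lie subgroups of $GL_n(\RR)$ are semialgebraic, and the latter have finite center. By considering graphs, continuous representations of such groups are semialgebraic.
\end{fact}

\begin{fact}[Miller \cite{Mi}]\label{miller}
The structures $\RR^E$ are polynomially bounded. In particular they do not define the exponential function.
\end{fact}

We also use that the exponential map of a simply connected supersolvable group is a diffeomorphism \cite{Dix}, and that the matrix exponential, restricted to matrices with real eigenvalues, is definable in $\Rexp$. The latter follows from the Jordan normal form.

Let $\f t$ be a supersolvable Lie algebra and $T$ the corresponding simply connected group. Let $\cR_{\f t}$ be the real field expanded by the set $\Ad(T)=\exp(\ad\f t)\subseteq GL(\f t)$. It is a reduct of $\Rexp$. Peterzil, Pillay and Starchenko \cite{PPS2} proved that definable matrix groups can be defined from power and exponential functions, and the first part of the next proposition is an explicit instance of this.

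\begin{proposition}\label{model}
Let $\Aut(\f t)=U\rtimes M$ be a decomposition as in Fact~\ref{mostow}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\cR_{\f t}=\RR^{E(\f t)}$ if $\f t$ is splittable, and $\cR_{\f t}=\Rexp$ otherwise.
\item There are a semialgebraic matrix group $P$, a semialgebraic embedding $M\subseteq P$, and a continuous injective homomorphism $\iota\colon T\to P$ such that $\iota(T)$ is $\cR_{\f t}$-definable and $\iota(m(t))=m\,\iota(t)\,m^{-1}$ for $m\in M$, $t\in T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\f n$ be the nilradical of $\f t$ and $N=\exp\f n$. Using $\Der(\f t)=\f u\oplus\f m$, write
\[\ad X=\nu(X)+\sigma(X)\qquad(X\in\f t).\]
Both maps are $M$-equivariant, and $\sigma$ is a homomorphism. Its image is a solvable ideal of the completely reducible algebra $\f m$, so it is central in $\f m$ and consists of semisimple operators. Since $\f u$ kills the composition factors of the $\Der(\f t)$-module $\f t$, the operators $\ad X$ and $\sigma(X)$ have the same characteristic polynomial. Hence, in a suitable basis,
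\[\sigma(X)=\diag(\lambda_1(X),\dots,\lambda_n(X)),\]
where the $\lambda_j$ are the weights. In particular $\ker\sigma=\f n$, and $\nu=\ad$ on $\f n$.

Number the weights so that $\lambda_1,\dots,\lambda_r$ is a basis of $(\f t/\f n)^*$, and write $\lambda_j=\sum_{i\le r}c_{ji}\lambda_i$. Then $E:=E(\f t)$ is generated by the $c_{ji}$, and
\[A:=\exp\sigma(\f t)=\Big\{\diag(x_1,\dots,x_n): x_j>0,\ x_j=\prod_{i\le r}x_i^{c_{ji}}\Big\}.\]
The exponents of the power functions definable in a structure form a field, so $(\RR,+,\cdot,A)=\RR^E$. As $A$ is the image of $\Ad(T)$ under the semialgebraic projection onto $M$, the structure $\cR_{\f t}$ expands $\RR^E$.

\medskip
\emph{Case 1: $\nu(\f t)\subseteq\ad\f n$.} Let $\f b=\ker\nu$. Then $\f b+\f n=\f t$, and $\f b\cap\f n$ is the center $\f z$ of $\f t$. For $X,Y\in\f b$ we have $\ad[X,Y]=[\sigma(X),\sigma(Y)]=0$. So $(\ad X)^2Y=0$, and $[X,Y]=0$ because $\ad X$ is diagonalizable. Let $\f a$ be an $M$-stable complement of $\f z$ in $\f b$. Then $\f t=\f n\oplus\f a$ is splittable, $T=N\rtimes\exp\f a$, and $\Ad$ maps $\exp\f a$ isomorphically onto $A$. Since $\Ad(T)=\exp(\ad\f n)\,A$, we get $\cR_{\f t}=\RR^E$.

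In exponential coordinates the group law of $N$ is polynomial and $M$ acts linearly. So $P=N\rtimes M$ is an affine algebraic group, hence a matrix group. Put $\iota(na)=(n,\Ad a)$ for $n\in N$ and $a\in\exp\f a$. This is an $M$-equivariant embedding, and its image $N\rtimes A$ is definable in $\RR^E$.

\medskip
\emph{Case 2: $\nu(\f t)\not\subseteq\ad\f n$.} The group $\Ad(N)=\exp(\ad\f n)$ is a closed normal subgroup of $\Aut(\f t)$ contained in $U$. Derivations of $\f t$ map $\f t$ into $\f n$, so $[\sigma(X),\ad X]\in\ad\f n$. Therefore
\[\exp(\ad X)\exp(-\sigma(X))\equiv\exp\nu(X)\pmod{\Ad(N)}.\]
The left side is the $U$-component of $\exp(\ad X)$, and $\log\colon U\to\f u$ is polynomial. So the class of $\nu(X)$ modulo $\ad\f n$ is a semialgebraic function of $\exp(\ad X)$. Choose a linear form on $\f u/\ad\f n$ whose composition $\ell$ with $\nu$ is not zero. Then
\[\{(\ell(X),e^{\lambda_1(X)},\dots,e^{\lambda_r(X)}):X\in\f t\}\]
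is $\cR_{\f t}$-definable. As $\ell$ vanishes on $\f n$, we have $\ell=\sum_{i\le r}c_i\lambda_i$ with, say, $c_1\neq0$. Setting the last $r-1$ coordinates equal to $1$ defines $\{(c_1x,e^x):x\in\RR\}$. Hence $\cR_{\f t}=\Rexp$. If $\f t$ were splittable, $\Ad(T)=\exp(\ad\f n)\exp(\ad\f a)$ would be definable in $\RR^E$, against Fact~\ref{miller}. This finishes the proof of (1).

To construct $P$ in this case we use the classical semisimple splitting of Malcev and Auslander. In $\f t\rtimes\sigma(\f t)$ consider $\f n'=\{(X,-\sigma(X)):X\in\f t\}$. It contains $\f n$, which contains the derived algebra, so it is an ideal. The element $(X,-\sigma(X))$ maps the whole algebra into $\f t$ and acts there as the nilpotent operator $\nu(X)$. So $\f n'$ is a nilpotent ideal complementary to $\sigma(\f t)$, and
\[T\rtimes A=N'\rtimes A\]
with $N'$ simply connected and nilpotent. The group $M$ acts on $T\rtimes A$ preserving $N'$ and $A$, and its subgroup $A$ acts by conjugation. We thus have an $M$-equivariant embedding $\iota$ of $T$ into the affine algebraic group $P=N'\rtimes M$. In a faithful algebraic representation of $P$, the normal subgroup $N'$ is unipotent and $A$ is diagonalizable over $\RR$. So the matrices in $d\iota(\f t)$ have real eigenvalues, and $\iota(T)=\exp d\iota(\f t)$ is definable in $\Rexp$.
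\end{proof}

By part (1), the structure $\cR_G$ of the introduction is $\cR_{\f r_s}$.

\section{From the adjoint group to a decomposition}\label{sec:dec}

We now present $G$ as a quotient of a semidirect product to which Proposition~\ref{model} applies.

\begin{fact}[\cite{Ho}, Chapter XV, and \cite{Lee}]\label{maxcpt}
Let $H$ be a Lie group with finitely many components. Every compact subgroup lies in a maximal one, and the maximal ones are conjugate. If $K$ is one of them, there are nonzero subspaces $V_1,\dots,V_m$ of $\f h$ such that $(k,X_1,\dots,X_m)\mapsto k\exp X_1\cdots\exp X_m$ is a homeomorphism $K\times\prod V_i\to H$. The image of $K$ in the quotient by a closed connected normal subgroup is maximal compact. Finally, some finite subgroup of $H$ meets every component.
\end{fact}

Let $R$ be the solvable radical of $G$. Its maximal compact subgroups $K$ are tori. We will work with the condition
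\begin{equation}\label{star}\tag{$\star$}
\f r=\f r_s+\f k,
\end{equation}
which does not depend on the choice of $K$. Each weight $\lambda_j$ of $\f r$ is the differential of a character $\chi_j\colon R\to\CC^\times$, namely the corresponding diagonal entry of the adjoint action.

\begin{lemma}\label{necessary}
If $G$ satisfies \textup{(a)} and $\Ad(G)$ is $\cR$-definable, then \eqref{star} holds and $\cR$ expands $\cR_G$.
\end{lemma}

\begin{proof}
A definable matrix group is closed, it has finitely many components, and its identity component is definable. Hence $\Ad(R)$ is definable: it is the identity component of the group of elements of $\Ad(G)$ acting trivially on $\f g/\f r$.

The homomorphism $\theta=(\chi_j/|\chi_j|)_j\colon R\to(S^1)^n$ has the form $\bar\theta\circ\Ad$ with $\bar\theta$ definable. So $\theta(R)$ is compact and $\ker\bar\theta$ has finitely many components. The kernel of $\Ad|_R$ lies between $Z(G^0)^0$ and $Z(G^0)$, so by (a) $\ker\theta$ also has finitely many components. Its identity component $R_s$ has Lie algebra $\f r_s$, and $R/R_s$ is compact. By Fact~\ref{maxcpt}, $K$ maps onto $R/R_s$, which gives \eqref{star}. Finally $\Ad(R_s)=(\ker\bar\theta)^0$ is definable, and its restriction to $\f r_s$ is the set that generates $\cR_{\f r_s}$.
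\end{proof}

\emph{For the rest of this section assume \textup{(a)} and \eqref{star}.} One cannot in general make all automorphisms of $G^0$ definable; Onshuus \cite{On} points this out for $\RR\times S^1$. We therefore begin by fixing a finite subgroup $F$ with $G=G^0F$, and make all later choices invariant under it.

Let $K'\supseteq F$ be a maximal compact subgroup of $RF$. Then $K=K'\cap R$ is a maximal compact subgroup of $R$ normalized by $F$. By Fact~\ref{mostow} there is a $K'$-stable Levi subalgebra $\f s$ of $\f g$. Let $S$ be the corresponding connected subgroup, with its own Lie topology. It is normalized by $F$, and it commutes with $K$ because $[\f k,\f s]\subseteq\f s\cap\f r=0$.

Let $\f c=\f k\cap\f r_s$. For $X\in\f c$ the operator $\ad X$ on $\f g$ is semisimple, and its eigenvalues are both real and imaginary, so it is zero. Thus $\f c$ is the Lie algebra of the torus $C=(K\cap Z(G^0))^0$, which is normal in $G$.

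The group $G$ acts on $\f r_s/[\f r,\f r]$ through $G/R$, whose identity component is semisimple and of finite index. This action is therefore completely reducible. Choose a $G$-stable complement $\f t/[\f r,\f r]$ to the image of $\f c$. Then $\f t$ is a $G$-stable supersolvable ideal, and
\[\f t+\f c=\f r_s,\qquad \f t+\f k=\f r,\qquad \f d:=\f t\cap\f k=[\f r,\f r]\cap\f c .\]
Since $\f r_s$ is the direct sum of $\f t$ and a central subalgebra, $\cR_{\f t}=\cR_G$.

Let $T$ be the simply connected group with Lie algebra $\f t$, and form
\[\widehat R=T\rtimes K,\qquad \Sigma=S\rtimes F,\qquad L=(K\times S)\rtimes F,\qquad \widehat G=\widehat R\rtimes\Sigma=T\rtimes L .\]
Multiplication gives a surjective Lie homomorphism $\pi\colon\widehat G\to G$ with $\pi(\widehat R)=R$. Let $\Gamma_0$ be the kernel of $\Sigma\to G/R$, and let $Z=S\cap Z(G^0)$ be the kernel of the covering $\Sigma\to\overline\Sigma:=\Ad(S)\rtimes F$.

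\begin{lemma}\label{decomp}
With this notation:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The kernel of $\pi|_{\widehat R}$ is $\Delta=\{(\exp_TX,\exp_K(-X)):X\in\f d\}$.
\item If $[R,R]$ is torsion-free, then $\exp_K$ is injective on $\f d$. If its closure is torsion-free, then $\f d=0$.
\item $\Gamma_0\cap Z$ has finite index in both $\Gamma_0$ and $Z$.
\item $\widehat R$ and $\overline\Sigma$ can be realized as $\cR_G$-definable matrix groups in such a way that $\Sigma$ acts on $\widehat R$ through a definable action of $\overline\Sigma$.
\item $\Ad(G)$ is definable in $\Rexp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel has Lie algebra $\{(X,-X):X\in\f d\}$, and $\f d$ is central. The map $\pi_1(\widehat R)\to\pi_1(R)$ is onto because $K$ is a deformation retract of $R$. By the homotopy exact sequence the kernel is connected.

(2) The group $\exp\f d$ lies in $[R,R]\cap C$. If $\exp_K$ is not injective on $\f d$, this group contains a circle. If $\f d\neq0$, its closure is a nontrivial torus.

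(3) We have $S\cap Z(G^0)^0\subseteq S\cap R\subseteq Z(S)$. The first group has finite index in $Z$ by (a). The group $Z$ has finite index in $Z(S)$, since $\Ad(S)$ has finite center. Finally $S\cap R=\Gamma_0\cap S$ has finite index in $\Gamma_0$.

(4) The action $m\colon L\to\Aut(\f t)$ is completely reducible, so we can apply Proposition~\ref{model} with $M\supseteq m(L)$. Realize $K$ and $F$ as matrix groups. The map $(t,k)\mapsto(\iota(t)m(k),k)$ embeds $\widehat R$ in $P\times K$. Its image is definable by Fact~\ref{semialg}, hence closed. The map $(s,f)\mapsto(s\Ad f,f)$ embeds $\overline\Sigma$ in $GL(\f g)\times F$ with semialgebraic image. The group $\overline\Sigma$ acts on $\iota(T)$ by restriction to $\f t$ followed by conjugation in $P$. It acts on $K$ through finitely many continuous automorphisms. Both actions are definable.

(5) We have $\Ad(G)=\exp(\ad_{\f g}\f t)\Ad(K)\Ad(S)\Ad(F)$, and the operators in $\ad_{\f g}\f t$ have real eigenvalues.
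\end{proof}

\section{Definable quotients of infinite covers}\label{sec:covers}

The group $\widehat G$ has no definable copy when $Z(S)$ is infinite, but the quotients we need do. The reason is that a cover of a definable group is given by a definable cocycle with finitely many values. This is due to Hrushovski, Peterzil and Pillay \cite[Theorem 8.5]{HPP} and was used for the same purpose in \cite{COP}. We need a version for disconnected groups and non-central kernels.

\begin{proposition}\label{glue}
Let $B$ and $\overline\Sigma$ be $\cR$-definable matrix groups, with $\overline\Sigma$ acting continuously and definably on $B$ by automorphisms. Let $\Sigma\to\overline\Sigma$ be a surjective Lie homomorphism with discrete kernel $Z$. Let $\Gamma$ be a normal subgroup of $B\rtimes\Sigma$ with $\Gamma\cap B=1$, and let $\Gamma_0$ be its projection to $\Sigma$. Suppose that $\Gamma_0\cap Z$ has finite index in both $\Gamma_0$ and $Z$. Then $\Gamma$ is discrete and $(B\rtimes\Sigma)/\Gamma$ has an $\cR$-definable copy.
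\end{proposition}

\begin{proof}
The group $\Gamma_0$ is discrete and $\Gamma$ projects injectively onto it, so $\Gamma$ is discrete. Quotients of definable groups by finite normal subgroups are definable. We may therefore replace $\Gamma$ by $\Gamma\cap(B\rtimes Z)$ and assume $\Gamma_0\subseteq Z$. Let $z_1,\dots,z_k$ represent the cosets of $\Gamma_0$ in $Z$. For $\gamma\in\Gamma_0$ let $\beta(\gamma)$ be the unique element of $B$ congruent to $\gamma$ modulo $\Gamma$.

Partition $\overline\Sigma$ into finitely many cells. Cells are contractible, so the covering has a section $s\colon\overline\Sigma\to\Sigma$ that is continuous on each cell. Put $Y=\overline\Sigma\times\{1,\dots,k\}$ and $\tau(x,i)=s(x)z_i$. Then $\tau$ parametrizes a transversal of $\Gamma_0$ in $\Sigma$, and we can write uniquely
\[\tau(y)\tau(y')=\gamma(y,y')\,\tau(y*y'),\qquad\gamma(y,y')\in\Gamma_0,\quad y*y'\in Y.\]
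Let $y=(x,i)$ and $y'=(x',i')$. Partition $Y^2$ into finitely many connected definable sets on each of which $i$, $i'$ and the cells containing $x$, $x'$ and $xx'$ are fixed. On each piece the element $s(xx')^{-1}\tau(y)\tau(y')\in Z$ varies continuously, so it is constant. Hence $y*y'=(xx',l)$ with $l$ constant on the piece. It follows that $\gamma(y,y')$ is continuous, and so also constant, on the piece. Therefore
\[(b,y)\cdot(b',y')=\big(b\;x(b')\;\beta(\gamma(y,y')),\ y*y'\big)\]
is a definable operation on $B\times Y$. By construction, $(b,y)\mapsto b\,\tau(y)\,\Gamma$ is a group isomorphism onto $(B\rtimes\Sigma)/\Gamma$.

This isomorphism is continuous on a nonempty open subset of $B\times Y$, for the Euclidean topology. The group topology agrees with the Euclidean one outside a set of smaller dimension \cite{Pi}. So the isomorphism is continuous at one point of the definable group, hence everywhere, and it is a Lie isomorphism.
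\end{proof}

We can now prove the first two theorems together.

\mainthm*
\leastthm*

\begin{proof}
Suppose that $R$ is triangular by compact, as witnessed by $T_0$. Then $R/T_0$ is a torus, so $T_0$ contains the closure of $[R,R]$ and (b) holds. Moreover $\f t_0\subseteq\f r_s$ and $K$ maps onto $R/T_0$, so \eqref{star} holds. Apart from the assertion on linear groups, both theorems therefore follow from the equivalence of these statements:
\begin{enumerate}[label=(\Roman*)]
\item $G$ has an $\cR$-definable copy.
\item Conditions (a), (b) and (c) hold.
\item Conditions (a), (b) and \eqref{star} hold, and $\cR$ expands $\cR_G$.
\end{enumerate}
Assume (I). The necessity part of Fact~\ref{cop} gives (a) and, as we just saw, (b). The adjoint representation of a definable group is definable \cite{PPS1}, which gives (c). Lemma~\ref{necessary} shows that (II) implies (III).

Assume (III), and let $\Gamma=\ker\pi\subseteq\widehat R\rtimes\Sigma$. By Lemma~\ref{decomp}(1) and (2), $\Gamma\cap\widehat R=1$. As $\pi(\widehat R)=R$, the projection of $\Gamma$ to $\Sigma$ is $\Gamma_0$. By Lemma~\ref{decomp}(3) and (4), Proposition~\ref{glue} applies and gives (I).

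\medskip

Suppose in addition that $G$ is linear. Then $Z(S)$ is finite, so $\Gamma_0$ and $\Gamma$ are finite. The group $L$ embeds in the linear group $G\times(K\rtimes F)$, so we may regard it as a matrix group. Both $L$ and the graph of $m\colon L\to M$ are products of a compact group and a connected semisimple group, so they are semialgebraic. Hence $(t,l)\mapsto(\iota(t)m(l),l)$ identifies $\widehat G=T\rtimes L$ with a definable subgroup of $P\times L$. The finite group $\Gamma$ is normal in the Zariski closure of this subgroup, and the quotient of the closure by $\Gamma$ is a linear algebraic group over $\RR$. We obtain a semialgebraic representation of $\widehat G$ with kernel $\Gamma$, whose image is the required copy.
\end{proof}

\section{Forgetting the topology}\label{sec:abstract}

This section is devoted to the third theorem.

\elemthm*

It is clear that (ii) implies (i). By Lemmas~\ref{necessary} and~\ref{decomp}(5), condition (iii) says exactly that (a) and \eqref{star} hold and $[R,R]$ is torsion-free.

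\subsection{Constructing an abstract isomorphism}

Assume (iii), and use the notation of Section~\ref{sec:dec}. The obstacle to applying Proposition~\ref{glue} is the kernel $\Delta$. We remove it by means of a discontinuous endomorphism of $K$.

Let $\Lambda=\ker\exp_K$ and let $\Lambda_\QQ$ be its rational span. By Lemma~\ref{decomp}(2), $\f d\cap\Lambda_\QQ=0$. Since the ring $\QQ[F]$ is semisimple, there are decompositions of $\QQ[F]$-modules
\[\f c=\f d\oplus(\Lambda_\QQ\cap\f c)\oplus V,\qquad \f k=\f d\oplus V\oplus V',\qquad\Lambda_\QQ\subseteq V'.\]
We claim that $\f d\oplus V\cong V$. Let $e$ be a primitive central idempotent of $\QQ[F]$ with $e\f c\ne0$. As $C$ is a torus, $e\f c$ is spanned over $\RR$ by elements of $\Lambda_\QQ$, so it is not contained in $\f d$. Thus $e(\f c/\f d)$ is a nonzero real vector space. Since $\Lambda_\QQ$ is countable, $eV$ has dimension $2^{\aleph_0}$ over $\QQ$, and so does $e(\f d\oplus V)$. Hence every simple module has the same multiplicity on both sides, which proves the claim.

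We have $K=\f d\times V\times(V'/\Lambda)$ as an abstract group. An isomorphism $\f d\oplus V\to V$, extended by the identity on $V'/\Lambda$, gives an injective $F$-equivariant homomorphism $j\colon K\to K$ such that
\[K=\exp\f d\times j(K)\qquad\text{and}\qquad j(k)k^{-1}\in C\quad(k\in K).\]
As $C$ acts trivially on $T$, the map $J(t,k,x)=(t,j(k),x)$, where $x\in\Sigma$, is an injective endomorphism of the abstract group $\widehat G$. The projection $\widehat R\to K$ maps $\Delta$ isomorphically onto $\exp\f d$, so $J(\widehat R)=T\rtimes j(K)$ is a complement of $\Delta$ in $\widehat R$. Therefore $\pi\circ J$ maps $\widehat R$ bijectively onto $R$, and it agrees with $\pi$ on $\Sigma$.

It follows that $\pi\circ J$ is onto $G$, and that its kernel $\Gamma'$ meets $\widehat R$ trivially and projects onto $\Gamma_0$. By Proposition~\ref{glue}, $\widehat G/\Gamma'$ is a Lie group with an $\cR_G$-definable copy. It is abstractly isomorphic to $G$, so (ii) holds.

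\subsection{Interpretable subgroups}

From now on assume (i). Passing to a saturated enough model, we get an elementary extension $G^*$ of $(G,\cdot)$ that is definable in an $o$-minimal structure $\cM$. Until the end of the proof, \emph{interpretable} means interpretable with parameters in $(G,\cdot)$, and \emph{definable} refers to $\cM$. For an interpretable object $X$ we write $X^*$ for the corresponding object over $G^*$.

\begin{fact}\label{omin}
The following hold in every $o$-minimal structure $\cM$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A group that $\cM$ interprets is definably isomorphic to a definable group \cite{EPR}.
\item Definable groups satisfy the descending chain condition on definable subgroups, and a definable subgroup of full dimension has finite index \cite{Pi}.
\item A definable abelian group has finite $n$-torsion for every $n$ \cite{St}. Hence it is divisible if it is definably connected.
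\item A definable algebraically closed field is $k(\sqrt{-1})$ for a definable real closed subfield $k$ of dimension one \cite[Theorem 4.1]{PS}.
\end{enumerate}
\end{fact}

By (1) we may treat $X^*$ as definable whenever $X$ is an interpretable group or field.

\begin{lemma}\label{components}
Let $H$ be a closed interpretable subgroup of $G$. Suppose that $H=G$, or that $H$ is normal in a closed connected subgroup $B$ of $G$. Then $H/H^0$ is finite, $H^0$ is interpretable, and $(H^0)^*$ is definably connected.
\end{lemma}

\begin{proof}
Let $d=\dim H+1$. By Fact~\ref{maxcpt} every element of $H^0$ is a product of $d$ exponentials. So, for every $n$, it is a product of $d$ elements that are $n$-th powers in $H^0$.

In the second case $H/H^0$ is a quotient of $\pi_1(B/H)$, so it is a finitely generated abelian group. The preimage $H_n\le H$ of its subgroup of $n$-th powers is the set of products of $d+1$ $n$-th powers in $H$, so it is interpretable. The chain $(H_{n!})^*$ stabilizes, hence so does the chain $H_{n!}$. Therefore $H/H^0$ is finite.

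In both cases, if $n=|H/H^0|$, then $H^0$ is the set of products of $d$ $n$-th powers in $H$. The property in the first paragraph passes to $(H^0)^*$, which therefore has no proper subgroup of finite index.
\end{proof}

We may thus replace $G$ by $G^0$, and \emph{we assume that $G$ is connected}. Applying the lemma to $Z(G)$ gives (a). Let $N$ be the nilradical of $G$. The next argument is a case of the definability of nilpotent Fitting subgroups, see \cite{OH}.

\begin{lemma}
The groups $N$ and $R$ are interpretable, and $[R,R]$ is torsion-free.
\end{lemma}

\begin{proof}
Let $\Phi$ be the closed normal subgroup of elements that act trivially on every composition factor of the $G$-module $\f g$. It is nilpotent, of class $c$ say, because $\Ad(\Phi)$ is unipotent and $\ker\Ad$ is central.

Let $H$ be any nilpotent normal subgroup of $G$, and let $h\in H$. Some iterate of the map $x\mapsto hxh^{-1}x^{-1}$ is constant, so its differential $\Ad h-1$ is nilpotent. By Kolchin's theorem $H$ fixes a nonzero vector in each composition factor, and by normality it fixes the whole factor. So $H\subseteq\Phi$. Consequently $\Phi^0=N$, and $g\in\Phi$ if and only if all commutators of length $c+1$ in conjugates of $g$ are trivial. By Lemma~\ref{components}, $N$ is interpretable. So is $R$, which is the identity component of the preimage of $Z(G/N)$.

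The terms $1=N_0\le N_1\le\dots\le N_l=N$ of the upper central series of $N$ are closed, connected, interpretable and normal in $G$, and $R/N$ is abelian. So $N_0^*\le\dots\le N_l^*\le R^*$ is a series of definably connected normal subgroups with abelian quotients. By Lemma~\ref{derived} in the appendix, $[R^*,R^*]$ is torsion-free, and it contains $[R,R]$.
\end{proof}

It remains to prove \eqref{star}. The proof of Lemma~\ref{necessary} is not available, because $(G,\cdot)$ need not interpret the real field or the adjoint representation. What it does interpret is a separate field for each non-real weight.

\subsection{Interpretable fields}

By a \emph{copy of $\CC$} we mean an interpretable field together with a fixed isomorphism onto $\CC$. We use this isomorphism to name its elements and to give it a topology. The topology is not assumed to be interpretable. Recovering a field from an action on an abelian group is a standard idea, which goes back to Zilber.

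\begin{lemma}\label{fields}
Let $\chi\colon R\to\CC^\times$ be the character of a non-real weight. There is a copy $\CC_\chi$ of $\CC$ such that $\chi\colon R\to\CC_\chi^\times$ is interpretable.
\end{lemma}

\begin{proof}
We begin with a remark. Let $\varphi$ be a smooth map from $R$ to a finite-dimensional real vector space, with $\varphi(1)=0$, and let $Y$ be the span of its image. As $R$ is connected, the images of the differentials of $\varphi$ span $Y$. So for some $m$ the map $(r_i)\mapsto\sum_{i\le m}\varphi(r_i)$ to $Y$ is a submersion at some point. Hence the sums $\sum_{i\le m}(\varphi(r_i)-\varphi(r_i'))$ fill a neighborhood of $0$ in $Y$.

Since $R$ acts trivially on $\f r/\f n$, the character $\chi$ occurs in the complexification of the Lie algebra $\f v$ of some $V=N_{i+1}/N_i$. Write $V=\f v/\Lambda$ with $\Lambda$ discrete. The representation $\rho$ of $R$ on $\f v$ factors through the abelian group $R/N$ and fixes $\Lambda$ pointwise. Let $I$ be the real span of the operators $\rho(r)-1$. By the remark, these operators generate $I$ as an additive group. So every element of $I$ kills $\Lambda$ and induces an interpretable endomorphism of $V$.

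The commutative algebra $\mathcal A=\RR\cdot1+I$ is a product of local algebras, and $\chi$ extends to a surjective homomorphism $\mathcal A\to\CC$, with kernel $\f p$ say. Let $e$ be the identity element of the local factor corresponding to $\f p$. This factor has no quotient isomorphic to $\RR$, while $I$ is an ideal of codimension at most one. So $e\in I$. Thus $e\f v\cap\Lambda=0$, and we can identify $e\f v$ with the interpretable group $eV$. Put
\[W=\{v\in e\f v: e\f p\,v=0\}.\]
This group is interpretable, because it is cut out by a finite basis of $e\f p\subseteq I$. It is nonzero, because $e\f p$ is nilpotent. It is a vector space over $\mathcal A/\f p=\CC$, on which $r\in R$ acts as the scalar $\chi(r)$.

We have $\chi(I)=\CC$. By the remark applied to $\chi-1$, there is $m$ such that every complex number is a quotient of two numbers of the form $\sum_{i\le m}(\chi(r_i)-\chi(r_i'))$. So the scalar multiplications on $W$ form a uniformly interpretable family of maps. Under addition and composition they are the required field.
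\end{proof}

The next two lemmas are the constraints that $o$-minimality imposes on these fields.

\begin{lemma}\label{spiral}
Let $B\le R$ be closed, connected and interpretable, and let $\CC_1$ be a copy of $\CC$. Let $\psi\colon B\to\CC_1^\times$ be a continuous interpretable homomorphism that is trivial on a maximal compact subgroup of $B$. Then $\psi$ is real-valued.
\end{lemma}

\begin{proof}
Let $H=\ker\psi$. Maximal compact subgroups of $B$ are connected, so $H^0$ contains one. By Fact~\ref{maxcpt}, $B/H^0$ has no nontrivial compact subgroup. Since $H/H^0$ is finite by Lemma~\ref{components}, we get that $H=H^0$ and that $\psi(B)$ is torsion-free.

By Fact~\ref{omin}(4), the multiplicative group of the field $(\CC_1)^*$ is definably $k^{>0}\times SO_2(k)$. Both factors are divisible of dimension one, so their proper definable subgroups are finite. The projection of $\psi(B)^*$ to $SO_2(k)$ is torsion-free by Lemma~\ref{torsion}, hence trivial. So $\psi(B)^*$ is either trivial or equal to $k^{>0}$.

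In the latter case $2,3\in\psi(B)$. Being a torsion-free connected Lie subgroup of $\CC^\times$, the group $\psi(B)$ equals $\{e^{\alpha t}:t\in\RR\}$ for some $\alpha\in\CC$. If $e^{\alpha s}=2$ and $e^{\alpha t}=3$, then $s/t=\log2/\log3$ is irrational, while $s\im\alpha$ and $t\im\alpha$ lie in $2\pi\ZZ$. So $\alpha$ is real.
\end{proof}

\begin{lemma}\label{twist}
Let $\CC_1,\CC_2$ be copies of $\CC$, and let $f\colon\CC_1^\times\to\CC_2^\times$ be a continuous interpretable homomorphism, say $f(re^{i\theta})=r^\alpha e^{im\theta}$ with $\alpha\in\CC$ and $m\in\ZZ$. Then $\alpha$ is real.
\end{lemma}

\begin{proof}
Suppose not. We first approximate the real and imaginary parts by interpretable maps. Put $f(0)=0$ and, for $\varepsilon>0$, define $D_\varepsilon\colon\CC_1\to\CC_2$ by $D_\varepsilon(z)=(f(1+\varepsilon z)-1)/\varepsilon$. These maps belong to a single interpretable family, in which $\varepsilon$ appears once as a parameter from $\CC_1$ and once as a parameter from $\CC_2$. As $\varepsilon\to0$ they converge, in the $C^1$ sense on compact sets, to the differential $D$ of $f$ at $1$. We have
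\[D(z)=\alpha\re z+im\im z,\qquad D(iz)=im\re z-\alpha\im z .\]
The determinant $m^2-\alpha^2$ of this system is nonzero. So there are linear combinations $x_\varepsilon(z)$ and $y_\varepsilon(z)$ of $D_\varepsilon(z)$ and $D_\varepsilon(iz)$, with fixed complex coefficients, that converge in the same sense to $\re z$ and $\im z$. Consider the maps $\CC_1^2\to\CC_2^2$ given by
\begin{align*}
g_\varepsilon(z,w)&=\big(f(z)-x_\varepsilon(w),\ y_\varepsilon(z)+iy_\varepsilon(w)\big),\\
g(z,w)&=\big(f(z)-\re w,\ \im z+i\im w\big).
\end{align*}
The $g_\varepsilon$ belong to one interpretable family. By uniform finiteness in $\cM$ there is $n$, independent of $\varepsilon$, such that every fiber of $g_\varepsilon^*$ with more than $n$ points is infinite.

For $l\in\ZZ$ let $z_l=e^{2\pi l/\im\alpha}$. Then $w_l=f(z_l)$ is real and $g(z_l,w_l)=0$. A vector $(u,v)$ in the kernel of $dg$ at this point satisfies $u,v\in\RR$ and $\alpha(w_l/z_l)u=v$, so it is zero. Thus $g$ has infinitely many nondegenerate zeros. Apply the inverse function theorem near $n+1$ of them. For a small enough $\varepsilon$, which we now fix, it shows that the interpretable set
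\[Y=\{y\in\CC_2^2:|g_\varepsilon^{-1}(y)|>n\}\]
contains a neighborhood of $0$.

The fields $(\CC_1)^*$ and $(\CC_2)^*$ have dimension $2$ in $\cM$. All fibers of $g_\varepsilon^*$ over $Y^*$ are infinite, so $\dim Y^*\le3$. On the other hand, since $Y$ is a neighborhood of $0$, the map
\[\CC_2\times Y^3\to(\CC_2^2)^3,\qquad(a,y_1,y_2,y_3)\mapsto(ay_1,ay_2,ay_3)\]
is onto. This is a first order statement, so it also holds over $G^*$. Counting dimensions gives $12\le2+9$, a contradiction.
\end{proof}

\subsection{End of the proof}

Suppose that \eqref{star} fails. Let $\lambda_1,\dots,\lambda_n$ be the non-real weights of $\f r$, with characters $\chi_j$ and fields $\CC_j$ given by Lemma~\ref{fields}. Since $\f r_s=\bigcap_j\ker\im\lambda_j$, some real linear combination of the $\im\lambda_j$ vanishes on $\f k$ but not on $\f r$. The forms $\im\lambda_j$ take values in $2\pi\ZZ$ on the lattice $\ker\exp_K$, so vanishing on $\f k$ is a rational condition on the coefficients. Hence there is such a combination with integer coefficients.

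We can therefore choose a closed connected interpretable subgroup $B\le R$ (for instance $R$ itself), a set of indices $J$, and integers $n_j$ such that the form
\[\mu=\sum_{j\in J}n_j\im\lambda_j|_{\f b}\]
is nonzero and vanishes on the Lie algebra of every compact subgroup of $B$. Among all such choices take one with $|J|$ minimal. Let $K_B$ be a maximal compact subgroup of $B$.

Fix $j\in J$. By minimality $\lambda_j$ is not real on $\f b$, so Lemma~\ref{spiral} gives $\lambda_j(\f k_B)=i\RR$. By Lemma~\ref{components}, $B_j=(B\cap\ker\chi_j)^0$ is interpretable and has finite index $d_j$ in $B\cap\ker\chi_j$. On its Lie algebra $\f b_j=\f b\cap\ker\lambda_j$ the form $\mu$ is a shorter sum, so by minimality it vanishes there. Thus $\mu$ factors through a nonzero linear form on $\lambda_j(\f b)$ that kills $i\RR$. We conclude that
\begin{equation}\label{mu}
\lambda_j(\f b)=\CC\quad\text{and}\quad\mu=a_j\re\lambda_j|_{\f b}\ \text{ with }a_j\in\RR\setminus\{0\}\qquad(j\in J).
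\end{equation}

\emph{Case 1: the $\f b_j$, $j\in J$, are all equal.} Fix $j\in J$. For each $k\in J$, the character $\chi_k^{d_j}$ is trivial on $B\cap\ker\chi_j$. So on $B$ it equals $f\circ\chi_j$, for a continuous interpretable homomorphism $f\colon\CC_j^\times\to\CC_k^\times$. By Lemma~\ref{twist}, $\im\lambda_k$ is a multiple of $\im\lambda_j$ on $\f b$. Then so is $\mu$, which contradicts \eqref{mu}.

\medskip
\emph{Case 2: they are not all equal.} For each $j\in J$ pick $k\in J$ with $\f b_k\neq\f b_j$. Both have codimension $2$ in $\f b$, so $\lambda_j$ is nonzero on $\f b_k$. Its real part vanishes there by \eqref{mu}. Hence $\chi_j(B_k)$ is the unit circle, which is therefore interpretable in $\CC_j$. Its image under $z\mapsto z+z^{-1}$ is $[-2,2]$, and taking quotients we obtain the real subfield $\RR_j$ of $\CC_j$. So $\RR_j$, its order, and the absolute value on $\CC_j$ are interpretable.

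Now let $j,k\in J$ be arbitrary. By \eqref{mu}, the interpretable set $\{(|\chi_j(b)|,|\chi_k(b)|):b\in B\}$ is the graph of the map $p\colon\RR_j^{>0}\to\RR_k^{>0}$, $p(x)=x^{a_j/a_k}$. As in \cite{OPP}, differentiation turns $p$ into an isomorphism of fields: the formula
\[x\longmapsto\lim_{\varepsilon\to0}\frac{p(1+\varepsilon x)-1}{p(1+\varepsilon)-1}\]
interprets the identity map $\RR_j\to\RR_k$. Using $i$ as a parameter in both fields, we interpret the identity map $\CC_j\to\CC_k$. So all the $\chi_j$, $j\in J$, are interpretable as maps to a single copy of $\CC$, and so is $\psi=\prod_{j\in J}\chi_j^{n_j}|_B$. Since $\im d\psi=\mu$, the character $\psi$ is trivial on $K_B$ and is not real-valued. This contradicts Lemma~\ref{spiral}.

\medskip
So \eqref{star} holds, and Theorem~\ref{elem} is proved.\qed

\medskip

In a faithful representation of a Lie group, the image of $[R,R]$ is connected and unipotent, so $[R,R]$ is closed. Theorems~\ref{main} and~\ref{elem} therefore show that the criterion of \cite{OP} for linear groups depends only on the first order theory.

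\begin{corollary}
A linear Lie group with finitely many components is elementarily equivalent to a group definable in an $o$-minimal structure if and only if it is Lie isomorphic to a matrix group definable in $\Rexp$.
\end{corollary}

\subsection{Further remarks}

One might hope to merge Theorems~\ref{main} and~\ref{elem}, by replacing $\Rexp$ with a given $\cR$ in conditions (ii) and (iii). Our proof shows that (iii) then still implies (ii). The converse is false, because \emph{$\cR_G$ is not an invariant of the abstract group $G$}.

To see this, let $\alpha\in\RR$ be a number that is not definable in $\Rexp$ without parameters. There is a derivation $\partial$ of $\RR$ with $\partial\alpha=1$ and $\partial e^x=e^x\partial x$ (compare \cite{Ki}). Indeed, extend $\alpha$ to a basis of $\RR$ for definable closure, write each real number as a $\emptyset$-definable function of basis elements, and differentiate with respect to $\alpha$.

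Let $\mathbb D=\RR[\epsilon]/(\epsilon^2)$. For $c\in\{0,1\}$ let $G_c=\mathbb D^2\rtimes\RR^2$, where $(t,u)$ acts as multiplication by
\[\big(e^t(1+u\epsilon),\ e^{\alpha t}(1+(\alpha u+ct)\epsilon)\big).\]
Both groups are simply connected, supersolvable and centerless. The Lie algebra of $G_0$ is splittable, and $\cR_{G_0}=\RR^{\QQ(\alpha)}$. That of $G_1$ is not, because $u$ and $\alpha u+t$ cannot both vanish when $t\ne0$. So $\cR_{G_1}=\Rexp$. However, $\vartheta(a+b\epsilon)=a+(b+\partial a)\epsilon$ is a ring automorphism of $\mathbb D$, and the identity $\partial(\alpha t)=\alpha\,\partial t+t$ shows that
\[(v,w,t,u)\longmapsto(\vartheta(v),\vartheta(w),t,u+\partial t)\]
is an isomorphism of abstract groups $G_0\to G_1$. We do not determine here which Lie groups are abstractly isomorphic to a group definable in a given polynomially bounded structure. The example suggests that the answer involves transcendence properties of the exponents.

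\appendix
\section{Commutator subgroups of solvable definable groups}

Lemma~\ref{derived} below is known for expansions of real closed fields (see \cite{CP,Con}). Since we use it in an arbitrary $o$-minimal structure, we derive it from Fact~\ref{omin}.

\begin{lemma}\label{torsion}
Let $h\colon A\to A'$ be a definable homomorphism of definable abelian groups that kills the torsion of $A$. Then $h(A)$ is torsion-free.
\end{lemma}

\begin{proof}
If $h(a)$ has finite order, then $na\in(\ker h)^0$ for some $n\geq1$. This group is divisible, so $na=nb$ with $b\in\ker h$. Then $a-b$ has finite order, and $h(a)=h(a-b)=0$.
\end{proof}

\begin{lemma}\label{derived}
Let $H$ be a definable group with a series $1=H_0\le\dots\le H_l=H$ of definably connected definable normal subgroups with abelian quotients. Then $[H,H]$ is torsion-free.
\end{lemma}

\begin{proof}
Divide $H$ by a torsion-free definable normal subgroup of maximal dimension. We may then assume that $H$ has no nontrivial such subgroup, and we must show that $H$ is abelian.

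Let $A$ be a definably connected abelian definable normal subgroup of maximal dimension. By Lemma~\ref{torsion}, torsion-free definable subgroups of $A$ are definably connected, and a product of two of them is torsion-free. So there is a largest one. It is normal in $H$, hence trivial. By Lemma~\ref{torsion} again, every definable homomorphism from a definable abelian group to $A$ that kills torsion is trivial.

The $n$-torsion of $A$ is finite and normal in the definably connected group $H$, so it is central. Hence for $h\in H$ the endomorphism $a\mapsto[h,a]$ of $A$ kills torsion, and is trivial. So $A$ is central.

Suppose that $A\neq H$, and take the first $H_i$ not contained in $A$. The group $X=H_i/(H_i\cap A)$ is abelian and divisible, and the commutator induces a bimultiplicative map $X\times X\to A$. By divisibility this map is trivial whenever one argument has finite order. So it is trivial altogether. Then $H_iA$ is abelian, normal, definably connected and larger than $A$, a contradiction.
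\end{proof}

\end{document}
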